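\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gR}{\mathfrak{R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Local laws of the middle prime factor:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rotg\'e's theorem on the number of integers with a
prescribed middle prime factor. Perron's formula reduces the count to one
integral over a circle, and the phase transition is the passage of a saddle
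point through a pole. All the ranges and error terms of the theorem are
recovered, and two of the error terms are sharpened.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Rotg\'e sur le nombre des
entiers de facteur premier m\'edian prescrit. La formule de Perron ram\`ene le
d\'ecompte \`a une int\'egrale sur un cercle, et la transition de phase traduit
le passage d'un point-selle par un p\^ole. Tous les domaines et tous les restes
du th\'eor\`eme sont retrouv\'es, et deux de ces restes sont am\'elior\'es.
\end{abstract}

\section{Introduction and statement of the result}

\subsection{Description and history of the problem}

The theorems of Hardy--Ramanujan and Erd\H{o}s--Kac say how many prime factors
a typical integer has. A finer question is where a factor of given rank lies.
Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n\ge2$, without and
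with multiplicity respectively. For $\nu\in\{\omega,\Omega\}$, list the
$\nu(n)$ factors in nondecreasing order. The one of rank $\lceil\nu(n)/2\rceil$
is the \emph{middle prime factor} $p_{m,\nu}(n)$. Its local laws are given by
\[
M_\nu(x,p):=|\{n\le x:\ p_{m,\nu}(n)=p\}|.
\]

Write $\log_k$ for the $k$-fold iterated logarithm. De Koninck, Doyon and
Ouellet \cite{DDO} found a Gaussian limit law for $\log_2p_{m,\Omega}(n)$.
McNew, Pollack and Singha Roy \cite{MPS} then evaluated $M_\Omega(x,p)$ when
$(\log_2p)/\log_2x$ stays away from $\frac15$ and $1$, and showed that the
formula takes different shapes on the two sides of $\frac15$. Rotg\'e \cite{R}
sharpened the error terms, treated $\nu=\omega$, and described the transition
at $\frac15$. His result is Theorem~\ref{main} below.

The proofs in \cite{MPS} and \cite{R} sort the integers by the number $k$ of
their prime factors exceeding~$p$. They use Alladi's local laws for sifted
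integers \cite{A}, and estimates of Lichtman's type \cite{L} for the sum of the
reciprocals of the friable integers with $k$ prime factors. In \cite{R} the
latter must be made uniform through their own transition at
$k\approx2\log_2p$. The sum over $k$ is then truncated and evaluated in each
regime.

Here the number of prime factors is never fixed, so none of these steps is
needed. We give the weight $z$ to the primes up to $p$ and the weight $1/z$ to
the others. Then $M_\nu(x,p)$ is essentially a constant term in $z$, and the
Perron--Hankel argument of Selberg \cite{S} and Delange \cite{D}, which we carry
out in full, turns it into an explicit integral over a circle. The only
arithmetic inputs are Mertens' estimates and the classical zero-free region
of the zeta function.

The closest earlier work is that of Rotg\'e and Tenenbaum \cite[\S4]{RT} on the
mean value of $\log p_{m,\nu}(n)$. The same integral appears there, in the
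variable $1/z$. It is reached for
$\frac35\le(\log_2p)/\log_2x\le\frac{16}{17}$, by applying Alladi's estimates
for each $k$ and summing over $k$ again, and it is used on average over $p$.
We derive it directly in the whole range and evaluate it across the transition.
For that last step we subtract the pole, a device due to van der Waerden
\cite{W}. Weights which mark only the primes below a threshold have also been
used by Alladi and Molnar \cite{AM} and by Tenenbaum \cite{T}. No result of the
papers cited so far is assumed below.

\subsection{Notation}

The letters $p,q$ are reserved for primes, and $\gamma$ is Euler's constant.
Put
\[
g_\omega(z,y):=(1-y)^z\Big(1+\frac{zy}{1-y}\Big),\qquad
g_\Omega(z,y):=\frac{(1-y)^z}{1-zy},
\]
and define\footnote{Equivalently,
$\HH_\omega(z)=\e^{\kappa z}\prod_q(1+z/(q-1))\e^{-z/q}$, where $\kappa$ is
Mertens' constant. The factor $\e^{\kappa z}$ is misprinted as $\e^\kappa$ in
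\cite{R}. Our $\HH_\nu$ is the function called $F_\nu$ in \cite{RT}.}
\[
\HH_\nu(z):=\e^{\gamma z}\prod_q g_\nu(z,1/q),\qquad
f_\nu(z):=\frac{\HH_\nu(z)\e^{-\gamma/z}}{\Gamma(1+1/z)}.
\]
The function $f_\omega$ is holomorphic for $z\ne0$ and positive for $z>0$. The
function $(2-z)f_\Omega(z)$ is holomorphic for $0<|z|<3$ and positive for
$0<z<3$. As in \cite{R}, let $a_\omega:=0$, $a_\Omega:=\frac15$, and
\begin{gather*}
\gc:=-\tfrac34\Res(f_\Omega;2)
=\frac{3\e^{3\gamma/2}}{4\sqrt\pi}\prod_{q\ge3}\Big(1+\frac1{q(q-2)}\Big),\\
\varrho_\nu(v):=\frac{(1+w)f_\nu(w)}{2w\sqrt{\pi vw}}
\qquad\big(a_\nu<v<1,\ w=\sqrt{(1-v)/v}\,\big),\\
\gamma_\nu(v):=\begin{cases}\frac12(1-3v)&(0<v\le a_\nu),\\
1-2\sqrt{v(1-v)}&(a_\nu\le v<1),\end{cases}
\qquad
\Psi(v):=\frac{\e^{\max(v,0)^2/2}}{\sqrt{2\pi}}\int_v^\infty\e^{-t^2/2}\dd t.
\end{gather*}
The parameters and remainders of the theorem are
\begin{gather*}
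\varepsilon_x:=\frac1{\log_2x},\qquad
\beta_p:=\frac{\log_2p}{\log_2x},\qquad \delta_p:=\beta_p-\tfrac15,\\
\gR_1:=\varepsilon_x+\frac{\sqrt{\varepsilon_x}}{|\delta_p|(\log p)^{\delta_p^2/4}},
\qquad
\gR_2:=\sqrt{\varepsilon_x}+\frac{|\delta_p|^3}{\varepsilon_x},\qquad
\gR_3:=\frac{\varepsilon_x}{\delta_p^2}.
\end{gather*}

\subsection{Main result}

\begin{theorem}[Rotg\'e]\label{main}
Fix $0<\varepsilon<\frac12$. Uniformly for $x\ge16$ and
$\varepsilon\le\beta_p\le1-\varepsilon$,
\begin{equation}\label{eq:omega}
M_\omega(x,p)=\frac{x}{p(\log x)^{\gamma_\omega(\beta_p)}}\,
\varrho_\omega(\beta_p)\sqrt{\varepsilon_x}\,\{1+O(\varepsilon_x)\},
\end{equation}
and
\begin{equation}\label{eq:Omega}
M_\Omega(x,p)=\frac{x}{p(\log x)^{\gamma_\Omega(\beta_p)}}\times
\begin{cases}
\gc\,\{1+O(\gR_1)\}&(\delta_p\le-\delta^*),\\[4pt]
\gc\,\Psi\big(\tfrac14\delta_p\sqrt{125/\varepsilon_x}\,\big)\{1+O(\gR_2)\}
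&(-\delta^*\le\delta_p\le\varepsilon_x^{2/5}),\\[4pt]
\varrho_\Omega(\beta_p)\sqrt{\varepsilon_x}\,\{1+O(\gR_3)\}
&(\delta_p\ge\varepsilon_x^{2/5}),
\end{cases}
\end{equation}
where $\delta^*:=\sqrt{10\varepsilon_x\log_3x}$.
\end{theorem}

\noindent\textit{Remarks.} (i) The proof gives \eqref{eq:Omega} with
$\varepsilon_x^{19}$ in place of $\gR_1$, and with
$\sqrt{\varepsilon_x}+\max(\delta_p,0)$ in place of $\gR_2$.

\smallskip
(ii) The condition $x\ge16$ only ensures that $\log_3x>0$. For bounded $x$
there is nothing to prove, since all main terms and remainders are then $\gg1$.

\medskip
Section~\ref{sec:red} reduces $M_\nu(x,p)$ to an integral. This is evaluated
away from the critical value $\beta_p=\frac15$ in Section~\ref{sec:out}, and
near it in Section~\ref{sec:in}. The theorem is read off in
Section~\ref{sec:end}.

\section{Reduction to a Cauchy integral}\label{sec:red}

\subsection{Technical preparation}

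From now on $\varepsilon\le\beta_p\le1-\varepsilon$, the number $x$ is large in
terms of $\varepsilon$, and implied constants depend at most on $\varepsilon$.
Put
\[
L:=\log_2x,\qquad A:=\beta_pL=\log_2p,\qquad B:=L-A,\qquad
N:=(\log x)^{1-\gamma_\nu(\beta_p)}.
\]
The function $Az+B/z$ has a saddle point at $w:=\sqrt{B/A}\asymp1$. Its values
at $w$ and at $2$ are
\[
\lambda:=2\sqrt{AB}=2Aw\asymp L,\qquad \mu:=2A+\tfrac12B.
\]
They satisfy $\mu-\lambda=\frac12\tau^2$, where
\begin{equation}\label{eq:tau}
\tau:=2\sqrt A-\sqrt B=(2-w)\sqrt A
=\frac{5\delta_p\sqrt L}{2\sqrt{\beta_p}+\sqrt{1-\beta_p}}.
\end{equation}
By the definition of $\gamma_\nu$, we have $N=\e^\mu$ if $\nu=\Omega$ and
$w\ge2$, and $N=\e^\lambda$ otherwise. In this section we work on the circle
$|z|=r$, where $r:=w$ if $\nu=\omega$ and $r:=\min(w,2-1/L)$ if $\nu=\Omega$.
Moving $r$ by at most $1/L$ changes $Ar+B/r$ by $O(1)$, so
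\begin{equation}\label{eq:size}
|\e^{Az+B/z}|\le\e^{Ar+B/r}\ll N\qquad(|z|=r).
\end{equation}

Write $s=\sigma+it$. We use four textbook facts; see
\cite[Theorems 2.7, 6.6, 6.7, Corollary 5.3 and Appendix C]{MV}.

\smallskip
\noindent\textit{Mertens' estimates.} For $y\ge2$,
\[
\sum_{q\le y}\frac{\log q}q\ll\log y,\qquad
-\sum_{q\le y}\log\Big(1-\frac1q\Big)=\log_2y+\gamma+O\Big(\frac1{\log y}\Big).
\]
\textit{The zero-free region.} For some $c>0$, $\zeta(s)$ has no zero with
$1-c/\log(|t|+4)\le\sigma\le2$. In this region $\log\{(s-1)\zeta(s)\}\ll1$ for
$|t|\le1$, and $\log\zeta(s)\ll\log_2(|t|+4)$ for $|t|\ge1$.

\smallskip
\noindent\textit{Perron's formula.} If $|c_m|\le1$, $2\le X\le x$, $T\ge2$ and
$\sigma_0:=1+1/\log x$, then
\[
\sum_{m\le X}c_m=\frac1{2\pi i}\int_{\sigma_0-iT}^{\sigma_0+iT}
\sum_{m\ge1}\frac{c_m}{m^s}\,\frac{X^s}{s}\dd s+O\Big(1+\frac{X\log x}T\Big).
\]
\textit{Hankel's formula.} For $\alpha\in\mathbb C$, we have
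$\frac1{2\pi i}\int_{\mathcal C}\xi^{-\alpha}\e^\xi\dd\xi=1/\Gamma(\alpha)$.
Here $\mathcal C$ runs from $-\infty$ to $-1$ below the negative axis, goes
anticlockwise round the unit circle, and returns above the axis.

\medskip
Factor each $m\ge1$ as $m=ab$, where the prime factors of $a$ are $\le p$ and
those of $b$ are $>p$. The function $\Delta(m):=\nu(a)-\nu(b)$ is additive. For
$|z|=r$ and $\sigma>1$, absolutely convergent Euler products give
\begin{equation}\label{eq:Z}
Z(s,z):=\sum_{m\ge1}\frac{z^{\Delta(m)}}{m^s}
=G(s,z)\,\zeta_p(s)^{z-1/z}\,\zeta(s)^{1/z},
\end{equation}
where
\[
\zeta_p(s):=\prod_{q\le p}(1-q^{-s})^{-1},\qquad
G(s,z):=\prod_{q\le p}g_\nu(z,q^{-s})\prod_{q>p}g_\nu(1/z,q^{-s}).
\]
Put $\eta:=1/\log p\le\e^{-\varepsilon L}$ and $T:=\e^{L^2}$. Let $\mathcal U$
be the rectangle $|\sigma-1|\le\eta$, $|t|\le T$, cut along $[1-\eta,1]$.
Values on the two edges of the cut are understood as limits.

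\begin{lemma}\label{lem:Z}
For $|z|=r$, the function $s\mapsto Z(s,z)$ continues analytically to
$\mathcal U$, where
\begin{align}
Z(s,z)&\ll\e^{O(L)}&&(|s-1|\ge1/\log x),\label{eq:far}\\
Z(s,z)&=\frac{\e^{A(z-1/z)}}{(s-1)^{1/z}}
\Big\{\HH_\nu(z)\e^{-\gamma/z}+O\Big(L^2\eta+\frac{L^2|s-1|}\eta\Big)\Big\}
&&(|s-1|\le\eta).\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
We treat the three factors of \eqref{eq:Z} in turn.

The expansion of $g_\nu(z,y)$ in powers of $y$ has constant term $1$ and no
linear term. Hence for $\sigma\ge1-1/(2L)$ each factor of $G$ is
$1+O(q^{-3/2})$, except for $q=2$ when $\nu=\Omega$. That factor is $\ll L$,
because $|z2^{-s}|\le(2/\e)^{1/(2L)}$. So $G$ is holomorphic and $\ll L$ in this
half-plane, which contains $\mathcal U$. By Cauchy's inequality,
$\partial G/\partial s\ll L^2$ for $|s-1|\le\eta$. Moreover
$G(1,z)=\e^{-\gamma z}\HH_\nu(z)\{1+O(1/p)\}$, since the two products differ
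only in factors $1+O(q^{-2})$ with $q>p$. Thus $\HH_\nu(z)\ll L$ and
\[
G(s,z)=\e^{-\gamma z}\HH_\nu(z)+O(L^2\eta)\qquad(|s-1|\le\eta).
\]

For $q\le p$ and $\sigma\ge1-\eta$ we have $|q^{-s}|\le\e/q$. Mertens'
estimates then give $\log\zeta_p(s)\ll L$ and $(\log\zeta_p)'(s)\ll1/\eta$, and
therefore
\[
\log\zeta_p(s)=A+\gamma+O(\eta+|s-1|/\eta).
\]

Finally, $\eta\log T\to0$, so $\mathcal U$ lies in the zero-free region. Hence
$\log\zeta(s)\ll L$ for $s\in\mathcal U$ with $|s-1|\ge1/\log x$, while
$\log\zeta(s)=-\log(s-1)+O(\eta)$ for $|s-1|\le\eta$. As $z$ and $1/z$ are
bounded, both assertions follow from \eqref{eq:Z}.
\end{proof}

\subsection{An integral formula for $M_\nu(x,p)$}

Define
\[
F(z):=\Big(1+\frac1z\Big)f_\nu(z)
=\frac{(1+z)\HH_\nu(z)\e^{-\gamma/z}}{\Gamma(1/z)},\qquad
I(R):=\frac1{2\pi i}\oint_{|z|=R}F(z)\e^{Az+B/z}\frac{\dd z}z.
\]
By Cauchy's theorem, $I(R)=I(1)$ for all $R>0$ if $\nu=\omega$, and for $0<R<2$
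if $\nu=\Omega$. In the latter case $F(z)/z$ has residue $-\gc$ at $z=2$, so
\begin{equation}\label{eq:res}
I(1)=\gc\,\e^\mu+I(R)\qquad(\nu=\Omega,\ 2<R<3).
\end{equation}

\begin{proposition}\label{prop:red}
We have
\[
M_\nu(x,p)=\frac x{p\log x}
\Big\{I(1)+O\Big(\frac{NL^2}{(\log x)^\varepsilon}\Big)\Big\}.
\]
\end{proposition}

\begin{proof}
Put $X:=x/p$. The integers to be counted are of the form $pm$ with $m\le X$, and
at most $X/p$ values of $m$ are divisible by $p$. If $p\nmid m$ and $m=ab$ as
above, then $p$ has rank $\nu(a)+1$ among the $\nu(a)+\nu(b)+1$ prime factors of
$pm$. So $p$ is the middle one exactly when $\Delta(m)\in\{0,-1\}$. The
indicator of this last condition is
\[
c_m:=\frac1{2\pi i}\oint_{|z|=r}(1+z)z^{\Delta(m)}\frac{\dd z}z .
\]
Applying Perron's formula to $(c_m)$ and exchanging the integrals, we get
\begin{equation}\label{eq:perron}
M_\nu(x,p)=\frac1{2\pi i}\oint_{|z|=r}(1+z)J(z)\frac{\dd z}z
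+O\Big(\frac X{(\log x)^2}\Big),
\end{equation}
where $J(z):=\frac1{2\pi i}\int_{\sigma_0-iT}^{\sigma_0+iT}Z(s,z)X^ss^{-1}\dd s$.

Let $u:=\eta\log x\ge(\log x)^\varepsilon$, and let $\mathcal C_u$ be the part
of $\mathcal C$ on which $|\xi|\le u$. Move the path of $J(z)$ to the left
within $\mathcal U$. The new path consists of two horizontal segments at
$t=\pm T$, two vertical segments at $\sigma=1-\eta$, and the loop
$s=1+\xi/\log x$ with $\xi\in\mathcal C_u$. Since $X^{-\eta}=\e^{1-u}$, the
bound \eqref{eq:far} shows that the four segments contribute
\[
\ll X\e^{O(L)}\big(T^{-1}+\e^{-u}\log T\big)\ll X/(\log x)^2 .
\]
On the loop we have $|\xi|\ge1$, $|s-1|/\eta=|\xi|/u\le1$, and
\[
\frac{X^s}s=X\e^\xi\Big\{1+O\Big(\frac{|\xi|}u\Big)\Big\},\qquad
\frac{\e^{A(z-1/z)}}{(s-1)^{1/z}}=\e^{Az+B/z}\xi^{-1/z}.
\]
Both $\eta$ and $1/u$ are at most $(\log x)^{-\varepsilon}$. By \eqref{eq:near},
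the loop therefore contributes
\[
\frac{X\e^{Az+B/z}}{\log x}\cdot\frac1{2\pi i}\int_{\mathcal C_u}
\Big\{\HH_\nu(z)\e^{-\gamma/z}+O\Big(\frac{L^2|\xi|}{(\log x)^\varepsilon}\Big)\Big\}
\xi^{-1/z}\e^\xi\dd\xi .
\]
As $1/z$ is bounded, the integral of $|\xi^{1-1/z}\e^\xi|$ is $O(1)$ over
$\mathcal C$ and $O(\e^{-u/2})$ over $\mathcal C\smallsetminus\mathcal C_u$.
Hankel's formula and \eqref{eq:size} now give, since $N\ge1$,
\[
(1+z)J(z)=\frac X{\log x}
\Big\{F(z)\e^{Az+B/z}+O\Big(\frac{NL^2}{(\log x)^\varepsilon}\Big)\Big\}.
\]
Insert this in \eqref{eq:perron} and recall that $I(r)=I(1)$.
\end{proof}

\section{Study of the integral outside the critical zone}\label{sec:out}

On the circle through the saddle point the exponent is real. Provided that this
circle meets no pole,
\begin{equation}\label{eq:circle}
I(w)=\frac1{2\pi}\int_{-\pi}^\pi F(w\e^{i\vartheta})\,
\e^{\lambda\cos\vartheta}\dd\vartheta .
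\end{equation}
From $\cos\vartheta=1-\frac12\vartheta^2+O(\vartheta^4)$ and
$\cos\vartheta\le1-2\vartheta^2/\pi^2$ we have the usual estimates
\begin{equation}\label{eq:laplace}
\frac1{2\pi}\int_{-\pi}^\pi\e^{\lambda\cos\vartheta}\dd\vartheta
=\frac{\e^\lambda}{\sqrt{2\pi\lambda}}\Big\{1+O\Big(\frac1\lambda\Big)\Big\},
\qquad
\int_{-\pi}^\pi\vartheta^2\e^{\lambda\cos\vartheta}\dd\vartheta
\ll\frac{\e^\lambda}{\lambda^{3/2}} .
\end{equation}

\begin{proposition}\label{prop:out}
{\rm(a)} Suppose that $\nu=\omega$ and put $d:=1$, or that $\nu=\Omega$,
$\delta_p>0$ and put $d:=\delta_p$. Then
\[
I(1)=\frac{N\varrho_\nu(\beta_p)}{\sqrt L}\Big\{1+O\Big(\frac1{d^2L}\Big)\Big\}.
\]
{\rm(b)} If $\nu=\Omega$ and $\delta_p<0$, then
$I(1)=\gc N\big\{1+O\big(\e^{-2\delta_p^2L}/|\delta_p|\big)\big\}$.
\end{proposition}

\begin{proof}
(a) Here $I(1)=I(w)$ and $N=\e^\lambda$. If $\nu=\Omega$, the circle $|z|=w$
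lies at distance $2-w\asymp d$ from the simple pole of $F$, by \eqref{eq:tau}.
So in both cases $F(w)\asymp1/d$, and the second derivative of
$\vartheta\mapsto F(w\e^{i\vartheta})$ is $\ll1/d^3$. Thus
\[
F(w\e^{i\vartheta})=F(w)\{1+O(\vartheta^2/d^2)\}+iwF'(w)\vartheta
\qquad(|\vartheta|\le\pi).
\]
The last term is odd and contributes nothing to \eqref{eq:circle}. The result
follows from \eqref{eq:laplace}, because $\lambda=2\beta_pwL$ gives
$F(w)/\sqrt{2\pi\lambda}=\varrho_\nu(\beta_p)/\sqrt L$.

(b) Here $N=\e^\mu$. Apply \eqref{eq:res} with $R:=2+4|\delta_p|<\frac{14}5$.
Trivially $I(R)\ll\e^{AR+B/R}/|\delta_p|$. Since $B-4A=5|\delta_p|L$ and
$5-8\beta_p>3>R$, we have
\[
\mu-AR-\frac BR=\frac{(R-2)(B-2RA)}{2R}
=\frac{2(5-8\beta_p)}R\,\delta_p^2L\ge2\delta_p^2L.\qedhere
\]
\end{proof}

\section{Study of the integral in the critical zone}\label{sec:in}

\subsection{Technical preparation}

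\begin{lemma}\label{lem:Psi}
For real $v\ne0$,
\begin{equation}\label{eq:Psi}
\frac1{2\pi}\int_{\mathbb R}\frac{v\,\e^{-t^2/2}}{v^2+t^2}\dd t=\sgn(v)\Psi(|v|).
\end{equation}
For all real $v$, we have $\Psi(v)\gg1/(1+\max(v,0))$ and
$\Psi'(v)\ll1/(1+v^2)$.
\end{lemma}

\begin{proof}
A translation in the definition of $\Psi$ gives
\[
\Psi(v)=\frac1{\sqrt{2\pi}}\int_0^\infty\e^{-vy-y^2/2}\dd y\qquad(v\ge0).
\]
This yields both bounds for $v\ge0$. For $v\le0$ they hold because
$\Psi(v)\ge\frac12$ and $\Psi'(v)=-\e^{-v^2/2}/\sqrt{2\pi}$. Both sides of
\eqref{eq:Psi} are odd in $v$. For $v>0$, write
$v/(v^2+t^2)=\int_0^\infty\e^{-vy}\cos(ty)\dd y$ and integrate first in $t$.
The left side of \eqref{eq:Psi} becomes the expression just displayed.
\end{proof}

\subsection{Estimate of the integral in the critical zone}

\begin{proposition}\label{prop:in}
If $\nu=\Omega$ and $1\le w\le\frac52$, then
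$I(1)=N\big\{\gc\,\Psi(\tau)+O(1/\sqrt L)\big\}$.
\end{proposition}

\begin{proof}
The quantities $I(1)$, $N$ and $\tau$ are continuous functions of the real
parameters $A,B$, and the argument below uses no arithmetic. We may therefore
assume that $w\ne2$, that is, $\tau\ne0$. Since $\Res(F;2)=-2\gc$,
\begin{equation}\label{eq:pole}
F(z)=\frac\gc2\cdot\frac{2+z}{2-z}+O(1)\qquad(1\le|z|\le\tfrac52,\ z\neq2).
\end{equation}
Put $z=w\e^{i\vartheta}$ and $t:=2\sqrt\lambda\sin(\vartheta/2)$. From
$\lambda=2Aw$ and $\tau=(2-w)\sqrt A$ we get
\begin{gather*}
\lambda\cos\vartheta=\lambda-\tfrac12t^2,\qquad
\dd t=\tfrac12\sqrt{4\lambda-t^2}\dd\vartheta,\\
A|2-z|^2=\tau^2+t^2,\qquad A(2+w)^2=4\lambda+\tau^2.
\end{gather*}
The imaginary part of $(2+z)/(2-z)$ is odd in $\vartheta$, so it contributes
nothing to \eqref{eq:circle}. The real part is the Poisson kernel
\begin{equation}\label{eq:poisson}
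\frac{4-w^2}{|2-z|^2}=\frac{\tau\sqrt{4\lambda+\tau^2}}{\tau^2+t^2}
=\frac{\tau\sqrt{4\lambda-t^2}}{\tau^2+t^2}+O(1).
\end{equation}
The last step holds because the two square roots have sum at least $|\tau|$,
and so differ by at most $(\tau^2+t^2)/|\tau|$. By \eqref{eq:laplace}, the terms
$O(1)$ in \eqref{eq:pole} and \eqref{eq:poisson} contribute
$\ll\e^\lambda/\sqrt L$ to \eqref{eq:circle}. Hence
\[
\e^{-\lambda}I(w)=\frac\gc{2\pi}\int_{-2\sqrt\lambda}^{2\sqrt\lambda}
\frac{\tau\,\e^{-t^2/2}}{\tau^2+t^2}\dd t+O\Big(\frac1{\sqrt L}\Big)
=\gc\sgn(\tau)\Psi(|\tau|)+O\Big(\frac1{\sqrt L}\Big).
\]
Here we extended the integral to $\mathbb R$, using
$|\tau|/(\tau^2+t^2)\le1/|t|$, and applied \eqref{eq:Psi}.

If $\tau>0$, then $I(1)=I(w)$ and $N=\e^\lambda$, and we are done. If $\tau<0$,
then $N=\e^\mu=\e^{\lambda+\tau^2/2}$, and the result follows from
\eqref{eq:res} with $R=w$, since $1-\e^{-\tau^2/2}\Psi(|\tau|)=\Psi(\tau)$.
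\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}

Recall that $L=1/\varepsilon_x$. Proposition~\ref{prop:red} gives
\[
M_\nu(x,p)=\frac x{p(\log x)^{\gamma_\nu(\beta_p)}}
\Big\{\frac{I(1)}N+O(\varepsilon_x^{20})\Big\}.
\]
In each case below the main term of $I(1)/N$ is $\gg\sqrt{\varepsilon_x}$. The
remainder above thus amounts to a relative error $O(\varepsilon_x^{19})$.

Formula \eqref{eq:omega} and the third case of \eqref{eq:Omega} follow at once
from Proposition~\ref{prop:out}(a).

In the first case of \eqref{eq:Omega} we have $\delta_p^2L\ge10\log L$. The
relative error in Proposition~\ref{prop:out}(b) is then
$\ll\varepsilon_x^{19}\ll\gR_1$.

In the second case $\delta_p\to0$ uniformly, so $w\to2$ and
Proposition~\ref{prop:in} applies. Put $v:=\frac14\delta_p\sqrt{125L}$. By
\eqref{eq:tau}, $\tau=v\{1+O(|\delta_p|)\}$, and Lemma~\ref{lem:Psi} gives
\[
\Psi(\tau)-\Psi(v)\ll\frac{|v\delta_p|}{1+v^2}\ll\frac1{\sqrt L}.
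\]
With the lower bound of the same lemma, we conclude that
\[
\frac{I(1)}N=\gc\,\Psi(v)\Big\{1+O\Big(\frac{1+\max(v,0)}{\sqrt L}\Big)\Big\}.
\]
This relative error has the order of $\sqrt{\varepsilon_x}+\max(\delta_p,0)$,
and it is $\ll(1+|v|^3)/\sqrt L\asymp\gR_2$. The theorem and Remark~(i) are
proved.\qed

\end{document}
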